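# Equivariant K-theory of flag varieties by matrix products. Application to Schubert calculus in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** For any Kac–Moody group, we express the structure constants of the equivariant $K$-theory of the flag variety through products of explicit integer matrices of polynomial size. Each constant of ordinary $K$-theory, and each coefficient of an equivariant constant, can therefore be computed in polynomial time, with exponent at most $3r+O(1)$ in rank $r$. A whole product can be decomposed at polynomial cost per nonzero term. For every $r\ge 15$ we give a group of rank $r$ whose optimal exponent is $r+O(1)$ under the strong exponential time hypothesis.

**Contents.** 1. Introduction. 2. Preliminaries and notation. 3. Prefixes in the Weyl group. 4. Equivariant K-theory of flag varieties. 5. Multiplicative structure in polynomial time. 6. Dependence on the rank. 7. Examples.

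## 1. Introduction

Let $G$ be the Kac–Moody group of a generalized Cartan matrix of size $r$, not necessarily symmetrizable. We call $r$ the rank of $G$. Let $X=G/B$ be its flag variety, $T$ the maximal compact torus and $W$ the Weyl group. Kostant and Kumar [KK] constructed a basis $\{\hat\psi^w\}_{w\in W}$ of $K_T(X)$. Its structure constants are defined by
$$\hat\psi^u\hat\psi^v=\sum_{w\in W}q_{u,v}^w\,\hat\psi^w .$$
Put $\zeta_i=e^{\alpha_i}-1$, where the $\alpha_i$ are the simple roots, and expand
$$q_{u,v}^w=\sum_{\mathbf j\in\mathbb N^r}q_{u,v}^w(\mathbf j)\,\zeta_1^{j_1}\cdots\zeta_r^{j_r}.$$
For symmetrizable $G$, the integers $q_{u,v}^w(\mathbf j)$ are the ones whose signs are determined in [AGM] and [Ku2]. The constant term $t_{u,v}^w=q_{u,v}^w(\mathbf 0)$ is the structure constant of ordinary $K$-theory. When $l(w)=l(u)+l(v)$, it is the structure constant of ordinary cohomology.

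Kostant and Kumar obtain $q_{u,v}^w$ by inverting a matrix indexed by the Bruhat interval below $w$. Willems [W, Théorème 7.9], extending work of Duan [D] in cohomology, gave a method for computing a single constant without fractions. It starts from a sum over pairs of subwords of a reduced word for $w$. Berenstein and Richmond [BR] found a shorter sum in cohomology. Goldin and Knutson [GK] gave a formula in $K_T(X)$ with one term for each pair of subwords, and encoded it by their Schubert structure operators. Already in rank three, both the Bruhat interval and the set of pairs of subwords can have size exponential in $l(w)$; see Section 7.2.

Recent work on the cohomology of flag varieties of type $A$ has produced nonnegative formulas [L], [ST], [HY]. These do not give fast algorithms, and the problem is $\#\mathrm P$-complete when the rank is allowed to grow (see [HY, §1.1]).

We show that the difficulty of the computation comes from the rank alone. Write $N=l(w)$.

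1. For every Kac–Moody group, the integers $q_{u,v}^w(\mathbf j)$ with $|\mathbf j|\le d$ can be computed in time $(N+d)^{3r+O(1)}$. In particular, the structure constants of $K(X)$ are computable in polynomial time.
2. The nonzero terms of a product, up to a given length and degree, can all be listed at polynomial cost per term.
3. If $W$ has no braid relations, the exponent is at most $r+O(1)$. For an explicit group of this kind, the strong exponential time hypothesis implies that it is at least $r-10$, even in ordinary cohomology.

For affine groups and groups of rank two, Bruhat intervals have polynomial size, so localization already suffices. The point of (1) and (2) is that they also hold when $W$ has exponential growth, where we know of no earlier polynomial bound.

Section 2 fixes the notation. In Section 3 we bound the number of prefixes of an element of $W$ (Proposition 3.1). In Section 4 we restrict the operators of Goldin and Knutson to pairs of prefixes and truncate them, which gives the matrix formula (Theorem 4.4). Section 5 proves (1) and (2) (Theorems 5.1 and 5.3). Section 6 proves (3) (Theorem 6.1 and Corollary 6.2). Section 7 contains examples.

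Our matrices have entries of both signs, so we do not obtain a positive rule. For arbitrary groups of rank $r$, we do not close the gap between the exponents $r-10$ and $3r+O(1)$.

## 2. Preliminaries and notation

### 2.1. The Weyl group

The facts recalled here can be found in [Ku1, Chapter 1]. Let $A=(a_{ij})_{1\le i,j\le r}$ be a generalized Cartan matrix and put $a=\max|a_{ij}|$. We view the simple coroots $h_i$ as linear forms on the root lattice, so that
$$h_i(\alpha_j)=a_{ij},\qquad s_i(\beta)=\beta-h_i(\beta)\alpha_i .$$
This action of $W$ is faithful, and $xs_i<x$ if and only if $x\alpha_i$ is a negative root.

An element $x$ is a *prefix* of $u$ if some reduced word for $u$ begins with a reduced word for $x$. We write $\mathcal P(u)$ for the set of prefixes of $u$. Suffixes are defined symmetrically. The set
$$I(x)=\{\beta>0:\ x^{-1}\beta<0\}$$
has $l(x)$ elements and determines $x$. If $x\in\mathcal P(u)$, then $I(x)\subset I(u)$.

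The *Demazure product* of a word is its product in the monoid defined by the braid relations and $\underline s_i^2=\underline s_i$, identified with $W$ as a set.

If $a_{ij}a_{ji}\ge4$ for all $i\neq j$, we say that $W$ is *free*. In this case a word is reduced exactly when no two adjacent letters are equal, and every element has a unique reduced word.

### 2.2. The Kostant–Kumar basis

Let $R[T]$ be the representation ring of $T$. On functions from $W$ to the fraction field of $R[T]$, define
$$(D_if)(w)=\frac{f(w)-e^{-w\alpha_i}f(ws_i)}{1-e^{-w\alpha_i}} .$$
We use the following results of [KK], in the conventions of [W, §7.1].

**Proposition 2.1.** *The operator $D_{i_1}\cdots D_{i_N}$ depends only on the Demazure product $w$ of the word; denote it by $D_w$. Restriction to the fixed points identifies $K_T(X)$ with an algebra $\prod_wR[T]\psi^w$ of functions $W\to R[T]$, where $\psi^w$ is the image of $\hat\psi^w$. We have $\psi^x(w)=0$ unless $x\le w$, and*
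$$(D_w\psi^x)(1)=\delta_{w,x},\qquad
D_i\psi^x=\begin{cases}\psi^x+\psi^{xs_i}&\text{if }xs_i<x,\\ 0&\text{if }xs_i>x.\end{cases}\tag{1}$$

In particular $\psi^x(1)=\delta_{x,1}$, and
$$q_{u,v}^w=D_w(\psi^u\psi^v)(1).\tag{2}$$

Let $R=\mathbb Z[e^{\pm\alpha_1},\dots,e^{\pm\alpha_r}]$ and $\mathfrak m=(\zeta_1,\dots,\zeta_r)$. This is the augmentation ideal, so it is stable under $W$. We embed $R$ in $\mathbb Z[[\zeta_1,\dots,\zeta_r]]$.

### 2.3. Algorithms

Elements of $W$ are given by reduced words. All algorithms are deterministic, and time is counted in bit operations on a random access machine.

## 3. Prefixes in the Weyl group

**Proposition 3.1.** *If $l(u)=l\ge1$, then $u$ has at most $2l^{\,r-1}$ prefixes and at most $2l^{\,r-1}$ suffixes. If $W$ is free, it has exactly $l+1$ of each.*

*Proof.* Let $V$ be the real span of the simple roots, and let $\mathrm{ht}\in V^*$ be the height. The $l$ roots of $I(u)$ define $l$ linear hyperplanes in $V^*$.

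For $x\in\mathcal P(u)$, the form $\beta\mapsto\mathrm{ht}(x^{-1}\beta)$ lies on none of these hyperplanes. The roots of $I(u)$ on which it is negative are exactly those of $I(x)$. Distinct prefixes therefore give points in distinct regions of the arrangement.

Let $C(l,r)$ be the largest number of regions cut out by at most $l$ linear hyperplanes in $\mathbb R^r$. We have $C(1,r)=C(l,1)=2$. Deleting one hyperplane and restricting to it gives, by induction,
$$C(l,r)\le C(l-1,r)+C(l-1,r-1)\le2(l-1)^{r-1}+2(l-1)^{r-2}\le2l^{\,r-1}.$$
The suffixes of $u$ are the inverses of the prefixes of $u^{-1}$. The last assertion follows from uniqueness of the reduced word. ∎

For permutations, the comparison between prefixes and regions of this arrangement appears in Fan [F].

## 4. Equivariant K-theory of flag varieties

Fix $u,v\in W$. Let $\mathcal M$ be the free $R$-module with basis the symbols $[x,y]$, where $x\in\mathcal P(u)$ and $y\in\mathcal P(v)$.

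### 4.1. The operators $\Lambda_i$

For $P\in R$ put $\delta_iP=(P-s_iP)/\zeta_i$. This is an element of $R$.

**Definition 4.1.** Let $\epsilon=1$ if $xs_i<x$, and $\epsilon=0$ otherwise. Define $\eta$ in the same way from $y$. Put $\kappa_0=-e^{\alpha_i}$, $\kappa_1=0$ and $\kappa_2=1$. The additive map $\Lambda_i:\mathcal M\to\mathcal M$ is given by
$$\boxed{\begin{aligned}\Lambda_i(P[x,y])={}&\big(e^{\alpha_i}\delta_iP+\kappa_{\epsilon+\eta}\,s_iP\big)[x,y]+\epsilon\,e^{(1-\eta)\alpha_i}(s_iP)\,[xs_i,y]\\&+\eta\,e^{(1-\epsilon)\alpha_i}(s_iP)\,[x,ys_i]-\epsilon\eta\,\zeta_i(s_iP)\,[xs_i,ys_i].\end{aligned}}\tag{3}$$

Only prefixes occur on the right, since $xs_i$ occurs only when $xs_i<x$, and likewise for $y$.

The next proposition is a form of the operator formula of Goldin and Knutson [GK, Theorems 1 and 2]. We give a direct proof in our conventions.

**Proposition 4.2.** *If $(i_1,\dots,i_N)$ has Demazure product $w$, then $q_{u,v}^w$ is the coefficient of $[1,1]$ in $\Lambda_{i_1}\cdots\Lambda_{i_N}[u,v]$.*

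*Proof.* For $P\in R$, let $\hat P$ be the function $w\mapsto w(P)$. Put $\Phi(P[x,y])=\hat P\,\psi^x\psi^y$. The value of $\Phi(m)$ at $1$ is the coefficient of $[1,1]$ in $m$. By (2), it suffices to prove that $\Phi\Lambda_i=D_i\Phi$.

Let $E=\widehat{e^{\alpha_i}}$ and $(\sigma f)(w)=f(ws_i)$. Then $\sigma$ is a ring automorphism, $\sigma\hat P=\widehat{s_iP}$, and
$$(E-1)D_if=Ef-\sigma f .$$
Together with (1), this gives
$$\sigma\psi^x=E^{1-\epsilon}\psi^x-\epsilon(E-1)\psi^{xs_i}.\tag{4}$$
Substitute (4) and its analogue for $y$ in
$$(E-1)D_i(\hat P\psi^x\psi^y)=E\hat P\psi^x\psi^y-\widehat{s_iP}\,(\sigma\psi^x)(\sigma\psi^y).$$
Divide by $E-1$, which vanishes nowhere on $W$. This gives the last three terms of (3) directly. The coefficient of $\psi^x\psi^y$ is the function attached to
$$\frac{e^{\alpha_i}P-e^{(2-\epsilon-\eta)\alpha_i}s_iP}{\zeta_i}=e^{\alpha_i}\delta_iP+\kappa_{\epsilon+\eta}\,s_iP .\qquad∎$$

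It follows that $q_{u,v}^w\in R$, and that $q_{u,v}^w=0$ if $l(u)>l(w)$ or $l(v)>l(w)$.

### 4.2. The matrix formula

The coefficients in Proposition 4.2 can have exponentially many monomials, so we truncate them.

**Definition 4.3.** Let $\mathcal M_n$ be the $\mathbb Z$-span of the elements $\zeta^{\mathbf j}[x,y]$ with $|\mathbf j|\le n$. Thus $\mathcal M=\mathcal M_n\oplus\mathfrak m^{n+1}\mathcal M$. Let $\Lambda_i^{(n)}$ be the integer matrix, in this basis, of $\Lambda_i$ followed by the projection onto $\mathcal M_n$.

**Theorem 4.4.** *Let $(i_1,\dots,i_N)$ have Demazure product $w$, and let $N+|\mathbf j|\le n$. Then*
$$\boxed{q_{u,v}^w(\mathbf j)=\text{coefficient of }\zeta^{\mathbf j}[1,1]\text{ in }\Lambda^{(n)}_{i_1}\cdots\Lambda^{(n)}_{i_N}[u,v].}$$
*The $r$ matrices $\Lambda_i^{(n)}$ do not depend on $w$. Their size is*
$$\Delta_n=|\mathcal P(u)|\,|\mathcal P(v)|\binom{n+r}{r}.$$
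*If $l(u),l(v)\le n$, then $\Delta_n\le4(n+1)^{3r-2}$. If moreover $W$ is free, then $\Delta_n\le(n+1)^{r+2}$.*

*Proof.* We have $\delta_i(PQ)=(\delta_iP)Q+(s_iP)\delta_iQ$. Since $s_i\mathfrak m=\mathfrak m$, this gives $\delta_i(\mathfrak m^{k+1})\subset\mathfrak m^k$. Hence $\Lambda_i(\mathfrak m^{k+1}\mathcal M)\subset\mathfrak m^k\mathcal M$.

By induction on $k$, the results of applying $k$ truncated operators and the corresponding $k$ exact operators to $[u,v]$ agree modulo $\mathfrak m^{n+1-k}\mathcal M$. Taking $k=N$ and using Proposition 4.2 gives the formula. The bounds follow from Proposition 3.1 and $\binom{n+r}{r}\le(n+1)^r$. ∎

**Remark 4.5.** Up to duality, the basis of structure sheaves is $\theta^x=\sum_{y\ge x}\psi^y$. By (1) and the lifting property of the Bruhat order, $D_i\theta^x=\theta^{\min(x,xs_i)}$. Thus $\theta^x$ satisfies (4) with $E^{\epsilon}$ in place of $E^{1-\epsilon}$. With this change in (3), Theorem 4.4 and the results of Section 5 hold for that basis as well.

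### 4.3. Ordinary cohomology

Identify $\bigoplus_k\mathfrak m^k/\mathfrak m^{k+1}$ with $\mathbb Z[\alpha_1,\dots,\alpha_r]$ by $e^\beta-1\mapsto\beta$. This identification commutes with $W$, and $\delta_i$ induces the divided difference $\partial_iP=(P-s_iP)/\alpha_i$.

Filter $\mathcal M$ by assigning degree at least $k+l(x)+l(y)$ to $\mathfrak m^k[x,y]$. Then $\Lambda_i$ lowers the degree by at most one. On the associated graded module it induces
$$\bar\Lambda_i(P[x,y])=(\partial_iP)[x,y]+(s_iP)\big(\epsilon[xs_i,y]+\eta[x,ys_i]-\epsilon\eta\,\alpha_i[xs_i,ys_i]\big).\tag{5}$$
The part of degree zero is $\mathbb Z\cdot[1,1]$. Proposition 4.2 therefore gives the following.

**Corollary 4.6.** *If $(i_1,\dots,i_N)$ is a reduced word for $w$ and $N=l(u)+l(v)$, then $\bar\Lambda_{i_1}\cdots\bar\Lambda_{i_N}[u,v]=t_{u,v}^w\,[1,1]$.*

## 5. Multiplicative structure in polynomial time

### 5.1. Computing one structure constant

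**Theorem 5.1.** *There are an absolute constant $C$ and an algorithm with the following property. Its input is a generalized Cartan matrix $A$, elements $u,v,w$ with $l(u),l(v)\le l(w)$, and an integer $d\ge0$. With $n=l(w)+d$, it computes all the integers $q_{u,v}^w(\mathbf j)$ with $|\mathbf j|\le d$ in time*
$$O\big(\Delta_n\,(n+r+\log a)^C\big).$$
*For a fixed group this is $O(n^{3r-2+C})$, and it is $O(n^{r+2+C})$ if $W$ is free.*

The case $d=0$ gives ordinary $K$-theory. The homogeneous part of degree $l(u)+l(v)-l(w)$ is, up to sign, the structure constant of equivariant cohomology [KK]. That entire polynomial is thus also obtained in polynomial time.

The proof uses the following lemma. In it, "polynomial" means bounded by an absolute power.

**Lemma 5.2.** *Suppose the maps $x\mapsto\min(x,xs_i)$ on $\mathcal P(u)$ and $\mathcal P(v)$ are tabulated. The matrix $\Lambda_i^{(n)}$ can be applied to a vector with entries of at most $b$ bits in time $\Delta_n$ times a polynomial in $n+r+\log a+b$. It increases the logarithm of the $\ell^1$-norm by $O(r(n+1)\log a)$.*

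*Proof.* Let $P$ be a polynomial of degree at most $n$ in the $\zeta_j$. It suffices to compute $s_iP$ modulo $\mathfrak m^{n+2}$. Indeed, $\delta_iP$ modulo $\mathfrak m^{n+1}$ is then obtained from $P-s_iP$ by lowering the exponents of $\zeta_i$. The remaining operations in (3) are additions and multiplications by $\zeta_i$ or $1+\zeta_i$.

Write $s_i=\big(\prod_{j\ne i}\tau_j\big)\tau_i$, where the ring automorphism $\tau_j$ changes only the variable $\zeta_j$:
$$\tau_i(\zeta_i)=(1+\zeta_i)^{-1}-1,\qquad \tau_j(\zeta_j)=(1+\zeta_j)(1+\zeta_i)^{-a_{ij}}-1\quad(j\ne i).$$
These automorphisms preserve $\mathfrak m$, so we may truncate after each of them. Each involves at most two variables. The truncated image of a monomial therefore has at most $(n+2)^2$ terms.

Replace the coefficients of $\tau_j(\zeta_j)$ by their absolute values and set every variable equal to $1/(4a)$. The result is less than $1$. Hence the truncated image of any monomial has $\ell^1$-norm at most $(4a)^{n+1}$. Both assertions follow. ∎

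*Proof of Theorem 5.1.* Represent elements of $W$ by their matrices on the root lattice. For elements of length at most $n$, the entries have $O((n+1)\log a)$ bits, and descents are read from the signs of the columns. Starting from $u$ and $v$ and removing right descents, we build the tables required in Lemma 5.2 within the stated time.

Now apply the $l(w)$ matrices of Theorem 4.4 successively to $[u,v]$. By Lemma 5.2, all entries have $O(r(n+1)^2\log a)$ bits throughout. The same lemma gives the time bound. ∎

The use of polynomials in a bounded number of variables is analogous to Barvinok's algorithm for permanents of bounded rank [B].

### 5.2. Decomposing a product

There may be exponentially many elements of a given length, so we cannot try every $w$.

**Theorem 5.3.** *Let $N\ge l(u),l(v)$, let $d\ge0$, and put $n=N+d$. Let*
$$\mathcal S=\{w\in W:\ l(w)\le N,\ q_{u,v}^w\notin\mathfrak m^{d+1}\}.$$
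*The set $\mathcal S$, together with all $q_{u,v}^w(\mathbf j)$ for $w\in\mathcal S$ and $|\mathbf j|\le d$, can be computed in time*
$$(|\mathcal S|+1)\,(n+2)^{O(r)}\,(1+\log a)^{O(1)}.$$

For $d=0$ and $N=l(u)+l(v)$, this gives the complete product of two Schubert classes in $H^*(X)$.

*Proof.* We use the classical zero test for weighted automata, which goes back to Schützenberger [S]. Let $H_0$ be the $\mathbb Q$-span of the coordinate forms on $\mathcal M_n$ attached to the elements $\zeta^{\mathbf j}[1,1]$ with $|\mathbf j|\le d$. Put
$$H_{k+1}=H_k+\sum_{i=1}^rH_k\Lambda_i^{(n)} .$$
We compute bases of $H_0,\dots,H_N$ successively, choosing each basis vector to be a coordinate form multiplied by at most $N$ of the matrices. Lemma 5.2 bounds the entries of these vectors, so this takes time $(n+2)^{O(r)}(1+\log a)^{O(1)}$.

Let $z$ have a reduced word $(i_1,\dots,i_k)$ with $k\le N$. We claim that $z$ is a suffix of an element of $\mathcal S$ if and only if some form in $H_{N-k}$ is nonzero on
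$$\Lambda^{(n)}_{i_1}\cdots\Lambda^{(n)}_{i_k}[u,v].$$
By Theorem 4.4, the second condition says that we can prepend at most $N-k$ letters and obtain a word whose Demazure product lies in $\mathcal S$. This is clearly possible if $z$ is a suffix of an element of $\mathcal S$. Conversely, prepending a letter either leaves the Demazure product unchanged or lengthens it on the left. The resulting element therefore has $z$ as a suffix. This proves the claim.

Let $\mathcal Z$ be the set of suffixes of elements of $\mathcal S$. Each element of $\mathcal Z$ of length $k+1$ has the form $s_iz$, where $z\in\mathcal Z$ has length $k$. We can thus generate $\mathcal Z$ by increasing length, discarding repetitions, with at most $1+r|\mathcal Z|$ uses of the test above. By Proposition 3.1,
$$|\mathcal Z|\le2(N+1)^{r-1}|\mathcal S|.$$
Finally, $\mathcal S\subset\mathcal Z$, and we apply Theorem 5.1 to each element of $\mathcal Z$ of length at least $l(u)$ and $l(v)$. ∎

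## 6. Dependence on the rank

Fix $r\ge15$. Let $G_r$ be the Kac–Moody group whose Cartan matrix has all off-diagonal entries equal to $-2$, except that $a_{1,r-3}=-3$. Its Weyl group is free. In this section, implied constants may depend on $r$ unless stated otherwise.

**Theorem 6.1.** *Let $\gamma\ge4$. Suppose that the constants $t_{u,v}^w$ of $G_r$ with $l(w)=l(u)+l(v)=N$ can be computed in time $O(N^\gamma)$. Then the satisfiability of a formula in conjunctive normal form with $\nu$ variables and $\mu$ clauses can be decided in time*
$$2^{\nu(\gamma+3)/(r-7)}\,(\nu+\mu)^{O(1)} .$$

Recall two standard hypotheses [IP]. The *exponential time hypothesis* says that, for some $\varepsilon>0$, 3-SAT cannot be solved in time $O(2^{\varepsilon\nu})$. The *strong exponential time hypothesis* says that there is no $\varepsilon>0$ such that $k$-SAT can be solved in time $O(2^{(1-\varepsilon)\nu})$ for every $k$. Theorems 5.1 and 6.1 give at once:

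**Corollary 6.2.** *Let $\gamma_r$ be the infimum of the exponents $\gamma$ for which the cohomological structure constants of $G_r$ can be computed in time $O(N^\gamma)$.*

*(i) Unconditionally, $\gamma_r\le r+O(1)$, with an absolute constant.*

*(ii) Under the strong exponential time hypothesis, $\gamma_r\ge r-10$.*

*(iii) Under the exponential time hypothesis, $\liminf_{r\to\infty}\gamma_r/r>0$.*

To prove Theorem 6.1, we show that structure constants simulate, modulo primes, arbitrary sequences of substitutions, multiplications and differentiations of polynomials in $r-5$ variables. Put
$$b=r-3,\qquad J=\{1,\dots,b\}.$$

### 6.1. Structure constants with a single term

Define operators on polynomials in the simple roots by
$$O_i=s_i\quad(i\in J),\qquad O_i=-\alpha_is_i\quad(i=r-2,\ r-1),\qquad O_r=\partial_r .$$

**Lemma 6.3.** *Let $\mathbf w=(i_1,\dots,i_N)$. Let $\mathbf u$ be obtained by deleting all letters $r$, and let $\mathbf v$ consist of all letters $r-2$ and $r-1$. Suppose these three words are reduced, with products $w,u,v$, and that $l(u)+l(v)=N$. Then*
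$$t_{u,v}^w=O_{i_1}\cdots O_{i_N}(1).$$

*Proof.* Expand Corollary 4.6 using (5). In a term that reaches $[1,1]$, the positions at which the first entry decreases spell a reduced word for $u$. This word must be $\mathbf u$, so these are all the positions whose letter is not $r$. Likewise, the second entry decreases exactly at the letters $r-2$ and $r-1$. Only the stated term remains. ∎

### 6.2. The Weyl group modulo a prime

Let $V$ be the root lattice tensored with a field. For $I\subset\{1,\dots,r\}$, let $V_I$ be the span of the $\alpha_i$ with $i\in I$, and let $V^I$ be the common kernel of the corresponding $h_i$. If the principal minor $\det A_I$ is nonzero in the field, then $V=V_I\oplus V^I$. The subgroup $W_I$ generated by these $s_i$ preserves $V_I$ and acts trivially on $V^I$.

For $I=\{1,\dots,m\}$ with $3\le m<b$, this minor is $4^{m-1}(4-2m)$. For $I=J$ it is $4^{b-1}(\tfrac72-2b)$. These numbers are nonzero. We regard $SL(V_J)$ as acting trivially on $V^J$.

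**Lemma 6.4.** *Over $\overline{\mathbb Q}$, the Zariski closure of $W_J$ contains $SL(V_J)$.*

*Proof.* Let $\mathfrak l\subset\mathfrak{sl}(V_J)$ be the Lie algebra of the closure. Write $\beta\otimes h$ for the map $x\mapsto h(x)\beta$. If $a_{ij}=a_{ji}=-2$, then $(s_js_i-1)^3=0$. Hence $\mathfrak l$ contains
$$X_{ij}=\log(s_js_i)=\tfrac12(s_js_i-s_is_j)=\alpha_i\otimes h_j-\alpha_j\otimes h_i .$$

Write $V_J=V'\oplus L$, where $V'=V_{J\setminus\{b\}}$ and $L$ is the line on which $h_1,\dots,h_{b-1}$ vanish. The form $(\alpha_i,\alpha_j)=a_{ij}$ is symmetric and nondegenerate on $V'$. For $z\in V'$, let $z^\flat$ be $(z,\cdot)$, extended by zero on $L$. The $X_{ij}$ with $i,j<b$ span $\mathfrak{so}(V')$.

Decompose $\alpha_b=\alpha'+\lambda$ and $h_b=(\alpha'')^\flat+\lambda^*$, where $\alpha',\alpha''\in V'$, $\lambda\in L$, and $\lambda^*$ vanishes on $V'$. Both $\lambda$ and $\lambda^*$ are nonzero, since $A_J$ is invertible.

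The vector $\delta=\alpha'-\alpha''$ satisfies $(\delta,\alpha_j)=a_{jb}-a_{bj}$. Thus $\delta\ne0$ and $(\delta,\alpha_2)=0$. Modulo $\mathfrak{so}(V')$,
$$X_{b2}\equiv\alpha_2\otimes\delta^\flat+\lambda\otimes h_2-\alpha_2\otimes\lambda^* .$$
The first term is traceless and has rank one, so its symmetric part is nonzero. The traceless symmetric endomorphisms of $V'$ form an irreducible $\mathfrak{so}(V')$-module that occurs once in $\mathfrak{sl}(V_J)$. It follows that $\mathfrak l\supset\mathfrak{sl}(V')$.

Consequently $\lambda\otimes h_2-\alpha_2\otimes\lambda^*\in\mathfrak l$. The $\mathfrak{sl}(V')$-modules $\mathrm{Hom}(V',L)$ and $\mathrm{Hom}(L,V')$ are irreducible and not isomorphic, so $\mathfrak l$ contains both. They generate $\mathfrak{sl}(V_J)$. ∎

We shall use two published results.

- Helfgott [H]: there is an absolute constant $c$ such that the Cayley graph of $SL_2(\mathbb F_p)$, for any generating set, has diameter $O((\log p)^c)$.
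- A consequence of Chebotarev's theorem: the primes modulo which a given nonconstant integer polynomial has a root have positive natural density.

**Lemma 6.5.** *There is a set of odd primes of positive natural density, called good, with the following properties. In time $p^3(\log p)^{O(1)}$ one can test whether $p$ is good and, if it is, prepare the following over $\mathbb F_p$:*

*(i) a nonempty reduced word $\mathbf z$ in the letters $1,2,3$, of length $O(\log p)$, that acts trivially on $V$;*

*(ii) a table with which any element of $SL(V_J)$ can be written as a word in the letters of $J$, in time and length $(\log p)^{O(1)}$.*

*Proof.* We first treat $W_{\{1,2,3\}}$. Identify $\alpha_1,\alpha_2,\alpha_3$ with the traceless matrices
$$R_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad R_2=\begin{pmatrix}-1&-2\\0&1\end{pmatrix},\qquad R_3=\begin{pmatrix}-1&0\\2&1\end{pmatrix}.$$
Since $\mathrm{tr}(R_iR_j)=a_{ij}$, the reflection $s_i$ acts by $Y\mapsto-R_iYR_i$. Hence $s_1s_2$ and $s_1s_3$ act by conjugation by
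$$\begin{pmatrix}1&2\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\2&1\end{pmatrix},$$
which generate $SL_2(\mathbb F_p)$ for odd $p$.

Put $U(t)=(s_1s_2)^t$. This matrix is polynomial in $t$. By Helfgott's theorem, a breadth-first search in $SL_2(\mathbb F_p)$ gives words of length $(\log p)^{O(1)}$ for all $U(t)$ with $t\in\mathbb F_p$.

The image of $W_{\{1,2,3\}}$ has at most $2p^3$ elements, whereas there are $3\cdot2^{m-1}$ reduced words of length $m$. Take the least $m$ for which the second number exceeds the first. Two of these words have the same image, and reducing their quotient gives $\mathbf z$.

Now work over $\overline{\mathbb Q}$. The $W_J$-conjugates of the connected group $U(\overline{\mathbb Q})$ generate a nontrivial closed connected subgroup of $SL(V_J)$. It is normal by Lemma 6.4, so it is all of $SL(V_J)$.

Choose a rational basis of $V_J$ in which $U(t)=\exp(t(E_{12}+E_{23}))$, and put $x_{ij}(t)=1+tE_{ij}$. Then
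$$x_{13}(t)=U(t)\,x_{23}(1)\,U(-t)\,x_{23}(-1).$$
Every $x_{ij}(t)$ is conjugate to $x_{13}(\pm t)$ by a fixed signed permutation matrix of determinant one. Only finitely many constant matrices occur in these identities. Write each of them, once and for all, as a product of $W_J$-conjugates of elements $U(\tau)$ with $\tau\in\overline{\mathbb Q}$.

All the identities are defined over a ring $\mathbb Z[\vartheta,1/e]$, where $\vartheta$ is an algebraic integer and $e$ is an even integer. Take $e$ divisible by $\det A_J$, and such that the chosen basis is a basis over $\mathbb Z[1/e]$. Call $p$ good if $p\nmid e$ and the minimal polynomial of $\vartheta$ has a root modulo $p$.

Such a root, found by trial, specializes the identities to $\mathbb F_p$. This gives short words for all $x_{ij}(t)$. Gaussian elimination writes any element of $SL(V_J)$ as a product of $O(r^2)$ of these matrices. ∎

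### 6.3. Simulating operations on polynomials

A *program* is a sequence of operations on integer polynomials in $r-5$ variables, each of one of three kinds:

- a linear substitution of the variables, possibly singular;
- multiplication by a linear form;
- differentiation along a constant vector.

All coefficients are integers. We require as many differentiations as multiplications in total, and at no stage more. The *value* of the program is the integer obtained by applying it to $1$.

**Proposition 6.6.** *Consider a program with at most $M$ operations and a good prime $p>rM^2+1$. Given the coefficients of the program modulo $p$, its value modulo $p$ can be found from $O(M^2)$ constants $t_{u,v}^w$ of $G_r$ with*
$$l(w)=l(u)+l(v)\le M(\log p)^{O(1)}.$$
*The additional time needed is $p^3(\log p)^{O(1)}$.*

*Proof.* We work over $\mathbb F_p$. Let $F$ be the space of linear forms in the variables of the program, so that $\dim V_J=\dim F+2$. We extend linear maps to homomorphisms of symmetric algebras.

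*Step 1: multiplications and differentiations.* Let $c\notin J$, $\phi\in F^*$ and $z\in F$. We claim that there are linear maps $\iota:F\to V_J$ and $\pi:V\to F$ such that
$$\pi\iota=\mathrm{id},\qquad \pi(V^J)=0,\qquad h_c\,\iota=\phi,\qquad\pi(\alpha_c)=z .$$
The form $h_c$ is nonzero on $V_J$. The component $\bar\alpha_c$ of $\alpha_c$ in $V_J$ is nonzero, because $h_1(\alpha_c)=-2$. Choose a hyperplane $H\subset V_J$ that does not contain $\bar\alpha_c$ and on which $h_c\neq0$. Since $\dim H=\dim F+1$, there is an injection $\iota:F\to H$ with $h_c\iota=\phi$. Let $\pi$ be a left inverse of $\iota$ on $H$, send $\bar\alpha_c$ to $z$, and vanish on $V^J$. This proves the claim.

For $c\in\{r-2,r-1\}$ and $\phi=0$, the reflection $s_c$ fixes $\iota(F)$. Thus $\pi O_c\iota$ is multiplication by $-z$.

For $c=r$ and $z=0$, we have $\pi s_r=\pi$. The twisted Leibniz rule then shows that $\pi O_r\iota$ is a derivation. It equals $\phi$ on $F$, so it is differentiation along $\phi$.

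Use the letters $r-2$ and $r-1$ alternately for the multiplications. The value of the program becomes
$$O_{c_1}Y_1O_{c_2}\cdots Y_{m-1}O_{c_m}(1),\qquad m\le M.\tag{6}$$
Here each $Y_j$ is a linear map $V\to V_J$ that vanishes on $V^J$ and factors through $F$.

*Step 2: singular substitutions.* The rank $\rho$ of $Y_j$ is less than $\dim V_J$. We can therefore write
$$Y_j=g\,\mathrm{diag}(1,\dots,1,0,\dots,0)\,g'$$
on $V_J$, with $g,g'\in SL(V_J)$. Put
$$g_j(\varepsilon)=g\,\mathrm{diag}(\underbrace{\varepsilon^{-1},\dots,\varepsilon^{-1}}_{\rho},\varepsilon^{\rho},1,\dots,1)\,g'\in SL(V_J).$$
As an endomorphism of $V$, the map $\varepsilon g_j(\varepsilon)$ is polynomial in $\varepsilon$, of degree at most $r$, with constant term $Y_j$.

Replace each $Y_j$ in (6) by $\varepsilon g_j(\varepsilon)$. The result is a polynomial $f(\varepsilon)$ of degree at most $rM^2$, and we want $f(0)$. Since $p>rM^2+1$, we can interpolate it from $rM^2+1$ nonzero values of $\varepsilon$. All intermediate polynomials are homogeneous. Hence, for $\varepsilon\ne0$, the value $f(\varepsilon)$ is a known power of $\varepsilon$ times
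$$O_{c_1}g_1(\varepsilon)O_{c_2}\cdots g_{m-1}(\varepsilon)O_{c_m}(1).\tag{7}$$

*Step 3: reduced words.* Replace each $g_j(\varepsilon)$ by a word from Lemma 6.5, and cancel adjacent equal letters within it. Together with the letters $c_j$, these form a single word.

Proceeding from left to right, insert the word $i\,\mathbf z\,i$ after each letter $r$. Here $i\in\{4,5,6\}$ is chosen to differ from the nearest letter other than $r$ on each side. The inserted words act trivially modulo $p$.

The resulting word is reduced, and remains reduced when its letters $r$ are deleted. Its letters $r-2$ and $r-1$ alternate, and there are as many of them as there are letters $r$. Lemma 6.3 now identifies (7) with a constant $t_{u,v}^w$ modulo $p$. The bounds on length and time follow from Lemma 6.5. ∎

### 6.4. Proof of Theorem 6.1

Put $k=r-7$, and name the variables $z_0,z_1,\dots,z_k,y$. The variable $y$ is auxiliary, and its use below is modelled on the auxiliary modes of linear optics [KLM].

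Suppose $P$ does not involve $y$, and let $j$ be an integer. Perform the following four operations:

1. multiply by $y$;
2. substitute $(z_i,y)\mapsto(z_i+y,\ z_i-jy)$;
3. differentiate with respect to $y$;
4. substitute $y\mapsto0$.

The result is $(z_i\partial_{z_i}-j)P$.

Let $Q=2^{\lceil\nu/k\rceil}$ and $D=2kQ$. For $S\subset\{0,\dots,D+1\}$, define
$$\Pi_{i,S}=\prod_{0\le j\le D+1,\ j\notin S}(z_i\partial_{z_i}-j)^2 .$$
This operator takes $O(D)$ operations. It multiplies a monomial in $z_0,\dots,z_k$ of degree at most $D+1$ by a positive integer if the exponent of $z_i$ lies in $S$, and kills it otherwise.

After adding unused Boolean variables, divide the variables of the formula into $k$ blocks of size $\lceil\nu/k\rceil$. Number the assignments of each block from $0$ to $Q-1$. Put $S_0=\{0,2,\dots,2Q-2\}$.

*Initialization.* Form $(z_0+\dots+z_k)^D$ and apply $\Pi_{i,S_0}$ for $1\le i\le k$. We obtain a sum with positive coefficients of the monomials
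$$z_0^{D-2(n_1+\dots+n_k)}z_1^{2n_1}\cdots z_k^{2n_k},\tag{8}$$
one for each assignment $(n_1,\dots,n_k)$.

*Testing a clause.* Let $S_i$ consist of $S_0$ and the numbers $2n+1$ for which assignment $n$ of block $i$ makes some literal of the clause true. Multiply by $z_1+\dots+z_k$ and apply all the $\Pi_{i,S_i}$. Then apply $\partial_{z_1}+\dots+\partial_{z_k}$ and all the $\Pi_{i,S_0}$.

Consider what this does to (8). The multiplication makes one exponent odd. The resulting term survives the first operators $\Pi$ exactly when that block satisfies the clause. The last operators $\Pi$ retain only the derivative in the same variable. Thus (8) is multiplied by a positive integer if the assignment satisfies the clause, and is killed otherwise.

*Conclusion.* Test every clause, substitute $z_i\mapsto z_0$ for all $i$, and apply $\partial_{z_0}^D$. This is a program with at most $M$ operations, where $M$ is a constant multiple of $\mu Q$. Its value is a nonnegative integer, and it is positive exactly when the formula is satisfiable.

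There are $O(\mu)$ operators $\Pi$, each with eigenvalues at most $(D+1)^{2(D+2)}$ on the monomials considered. The value is therefore at most $M^{O(M)}$. If it is nonzero, it has $O(M)$ prime divisors larger than $M$.

For large $M$, Lemma 6.5 gives at least a positive constant times $M^2/\log M$ good primes between $2rM^2$ and $4rM^2$. Hence we can decide whether the value is zero by computing it modulo $O(M)$ of these primes.

By Proposition 6.6, this requires $O(M^3)$ structure constants of length at most $M(\log M)^{O(1)}$, and additional time $M^7(\log M)^{O(1)}$. Since $\gamma\ge4$, the total time is $M^{\gamma+3}(\log M)^{O(1)}$. As $M=O(\mu\,2^{\nu/(r-7)})$, the theorem follows. ∎

## 7. Examples

### 7.1. The case $SL(3,\mathbb C)$

Take $u=s_1$ and $v=s_2$. Formula (3) gives
$$\Lambda_2[s_1,s_2]=e^{\alpha_2}[s_1,1],\qquad\Lambda_1\Lambda_2[s_1,s_2]=-e^{\alpha_1+\alpha_2}[s_1,1]+e^{2\alpha_1+\alpha_2}[1,1].$$
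The weight $2\alpha_1+\alpha_2$ is fixed by $s_2$, so applying $\Lambda_2$ again multiplies the coefficient of $[1,1]$ by $-e^{\alpha_2}$. Thus
$$q_{s_1,s_2}^{s_1s_2}=e^{2\alpha_1+\alpha_2},\qquad q_{s_1,s_2}^{s_2s_1s_2}=-e^{2\alpha_1+2\alpha_2},$$
in agreement with [W, §8.1].

### 7.2. An indefinite group of rank three

Let $r=3$ and $a_{ij}=-2$ for $i\ne j$. Take
$$u=v=(s_1s_2s_3)^k,\qquad w=(s_1s_2s_3)^{2k}.$$
Every element of length $2k$ lies below $w$, so the Bruhat interval has more than $4^k$ elements. Choosing $k$ of the $2k$ blocks gives a reduced subword for $u$. The sums over pairs of subwords in [W] and [GK] therefore have at least $\binom{2k}{k}^2$ terms. By contrast, Theorem 4.4 computes $t_{u,v}^w$ with matrices of size
$$(3k+1)^2\binom{6k+3}{3}.$$

For $k=1$, denote a prefix by its length, and identify $[i,j]$ with $[j,i]$. Put
$$\beta=\alpha_3+2\alpha_2,\qquad\beta'=\alpha_2+2\alpha_1,\qquad\beta''=\beta+6\alpha_1 .$$
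Formula (5) gives
$$\begin{aligned}\bar\Lambda_1\bar\Lambda_2\bar\Lambda_3[3,3]={}&2[0,3]+12[1,2]-2\beta''[0,2]-(2\beta+6\beta')[1,1]\\&+2\beta'\beta''[0,1]-\alpha_1\beta'\beta''[0,0].\end{aligned}$$
Applying $\bar\Lambda_1\bar\Lambda_2\bar\Lambda_3$ to each of these six terms, we obtain
$$t_{u,u}^w=2+0+28+0+512+4224=4766 .$$

### 7.3. The need for truncation

Let $r=2$ and $a_{12}=a_{21}=-3$, and let $l(w)=N$. By (3),
$$q_{w,w}^w=\prod_{\beta\in I(w)}(1-e^\beta).$$
The heights of these roots are $1,4,11,29,\dots$, and satisfy $m_{j+1}=3m_j-m_{j-1}>2m_j$. Their subset sums are distinct, so $q_{w,w}^w$ has $2^N$ monomials. The full Laurent polynomial thus cannot be written out in time polynomial in $N$. This is why Theorem 5.1 is stated for its coefficients up to a given degree.
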